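# Reduction modulo $\ell$ for $SL(N)/\mu_m$: the exponent of the cokernel

Claude

*Autonomous unpublished manuscript*

**Introduction**

We fix two distinct primes $p$ and $\ell$, and a field $F$ of finite degree over $\mathbb Q_p$ whose residue field has $q$ elements. Put $K=\overline{\mathbb Q}_\ell$ and $k=\overline{\mathbb F}_\ell$. Let $G$ be the group of $F$-points of a connected reductive group. A smooth $K$-representation of $G$ of finite length is called integral if it has an admissible stable lattice. The reduction of such a lattice has finite length, and its semisimplification does not depend on the lattice, cf. [V1], [V4]. One obtains a homomorphism
$$r:\mathcal R_K(G)\to\mathcal R_k(G)$$
from the Grothendieck group of integral $K$-representations of finite length to that of $k$-representations of finite length.

For a finite group, Brauer proved that the analogous map is surjective. Henniart and Vignéras record the corresponding question for $p$-adic groups as open in the introduction of [HV]. Our aim is to measure the defect of surjectivity exactly, for all split almost simple groups of type A and all $\ell\ne p$.

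**Theorem.** *Let $N=md$ and $G=(SL_N/\mu_m)(F)$. Let $u$ be the largest power of $\ell$ such that*
$$u\mid m,\qquad u^2\mid d,\qquad u^2\mid q-1.$$
*Then the cokernel of $r$ has exponent $u$.*

In other words, $u$ is the least positive integer such that $u\pi$ is the reduction of a virtual representation for every irreducible $k$-representation $\pi$. There is no hypothesis on $p$ or on the depth. We note three consequences.

(1) The map $r$ is surjective if and only if $\ell\nmid m$ or $\ell^2\nmid\gcd(d,q-1)$. The smallest group of this family for which surjectivity fails is $SL_8/\mu_2$, with $\ell=2$ and $q\equiv1 \bmod 4$.

(2) When $u=1$, the proof gives a family of irreducible $K$-representations whose decomposition matrix is unitriangular, cf. 2.1.

(3) For fixed $F$ and $\ell$, every power $u$ of $\ell$ is the exponent of the cokernel for some unramified semisimple group over $F$. Take the Weil restriction of $SL_{u^3}/\mu_u$ from an unramified extension containing the roots of unity of order $u^2$.

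Surjectivity for $GL_N$ follows from the classification of Vignéras [V2]. Mínguez and Sécherre proved it for the inner forms of $GL_N$, cf. [MS]. For $SL_2$, Henniart and Vignéras proved that every irreducible $k$-representation lifts, cf. [HV]. The modular representations of $SL_N(F)$ have been studied by Cui [C]. For classical groups and banal primes, lifting is studied by Dat [D] and Droschl [Dr]. The primes that matter here divide both $N$ and $q-1$, so they are far from banal.

Let us describe the proof. The representations of $G$ are obtained by restriction from $GL_N(F)$, with a condition on the central character. To lift one component of a restriction, one looks for a lift that splits into as many components. The obstruction is that a lift which splits enough may be forced to have a forbidden central character.

In the first section we bound the splitting modulo $\ell$, using the integral Bernstein centre as described by Helm and Moss [HM]. This bound is a $p$-adic counterpart of a result of Kleshchev and Tiep on finite special linear groups [KT]. We also encode the components by polynomials built from their degenerate Whittaker spaces. This combines Zelevinsky's use of these spaces [Z] with the Whittaker normalization familiar from automorphic induction [HH].

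The second section computes the exponent. The lower bound comes from the divisibility of a multinomial coefficient. The upper bound comes from the congruence $g(x_1^\ell,x_2^\ell,\dots)\equiv g(x_1,x_2,\dots)^\ell \bmod \ell$, which allows us to change the central character of a virtual lift.

**Remark.** We determine the exponent of the cokernel, but not its full structure.

Statements are cited by the number of their paragraph. The notation is indexed at the end.

## 1. Graded representations of linear groups

### 1.1 The classification

The letter $C$ denotes $K$ or $k$. Representations of $p$-adic groups are smooth and of finite length. For $n\le N$, put $G_n=GL_n(F)$. We regard a character of $F^\times$ as a character of the Weil group $W_F$, and as a character of $G_n$ through the determinant. We write $\nu$ for the absolute value. We fix a square root of $q$ and a nontrivial additive character $\Psi$ of $F$ over $K$, and use their reductions over $k$. Normalized parabolic induction is written $\times$.

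Let $\alpha\in\mathbb N^N$ have sum $n$. It defines a block diagonal subgroup $G_\alpha$ of $G_n$ and a normalized Jacquet functor $J_\alpha$. Let $\mathrm{Wh}_\alpha(V)$ be the largest quotient of $V$ on which the upper unitriangular group acts by $g\mapsto\Psi(\sum g_{i,i+1})$, the sum being over the $i$ such that $i$ and $i+1$ lie in the same block. This functor is exact. We use the same notation for representations of $G_\alpha$, so that $\mathrm{Wh}_\alpha=\mathrm{Wh}_\alpha\circ J_\alpha$. We order $\mathbb N^N$ lexicographically.

A *parameter* is a smooth semisimple finite-dimensional $C$-representation of $W_F$. The local Langlands correspondence identifies irreducible parameters with supercuspidal representations; over $k$ this is proved in [V3]. Through its supercuspidal support, every irreducible representation $\pi$ of $G_n$ thus has a parameter $\phi$. This is compatible with twists, and $\det\phi$ is the central character of $\pi$. Over $K$, the representation $\pi$ is integral if and only if $\phi$ is. In that case all constituents of $r(\pi)$ have parameter $r(\phi)$.

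For an irreducible parameter $\rho$, let $Z(\rho,j)$ be the Zelevinsky representation of the segment $(\rho,\rho\nu,\dots,\rho\nu^{j-1})$. For $\phi=\rho_1\oplus\dots\oplus\rho_t$, put $S_j(\phi)=Z(\rho_1,j)\times\dots\times Z(\rho_t,j)$. To a family $\underline\phi=(\phi_j)_{j\ge1}$ of parameters with $\sum j\dim\phi_j=n$ we attach
$$I(\underline\phi)=S_1(\phi_1)\times S_2(\phi_2)\times\cdots,\qquad \lambda=(\lambda_i),\quad\lambda_i=\sum_{j\ge i}\dim\phi_j .$$
We use the following results, cf. [Z], [V2], and [MS], sections 7 to 9.

(1) The space $\mathrm{Wh}_\alpha(Z(\rho,j))$ has dimension $1$ if all nonzero entries of $\alpha$ equal $\dim\rho$. It is zero otherwise.

(2) The space $\mathrm{Wh}_\alpha(I(\underline\phi))$ is zero for $\alpha>\lambda$ and has dimension $1$ for $\alpha=\lambda$. Let $Z(\underline\phi)$ be the constituent not killed by $\mathrm{Wh}_\lambda$. Then $\underline\phi\mapsto Z(\underline\phi)$ is a bijection onto the set of irreducible representations of $G_n$. The generic constituent of $J_\lambda(Z(\underline\phi))$ is $\sigma_1\otimes\sigma_2\otimes\cdots$, where $\sigma_i$ has parameter $\nu^{i-1}\bigoplus_{j\ge i}\phi_j$.

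(3) Reduction preserves the dimension of every $\mathrm{Wh}_\alpha$. If $\underline\phi$ is integral, the constituent of $r(I(\underline\phi))$ not killed by $\mathrm{Wh}_\lambda$ is $Z(r(\underline\phi))$.

For $\pi=Z(\underline\phi)$ we put $\lambda(\pi)=\lambda$. The other constituents of $I(\underline\phi)$ have smaller $\lambda$. The expression "lower terms" always refers to this invariant.

### 1.2 Gradings

Let $\mathcal X$ be the finite group of characters $\chi:F^\times\to K^\times$ with $\chi^d=1$. For a subgroup $X\subset\mathcal X$, let $A_X$ be the quotient of $F^\times$ dual to $X$. We always write $X=X'\times Y$, where $Y$ is an $\ell$-group and $X'$ has order prime to $\ell$. The ring $R(X)$ of virtual characters of $X$ is $\mathbb Z[A_X]$.

An *$X$-grading* of a representation $V$ of $G_n$ or $G_\alpha$ is a decomposition $V=\bigoplus_{a\in A_X}V_a$ such that $gV_a=V_{a\det g}$. The functor $V\mapsto V_1$ identifies graded representations with representations of the kernel of $\det$ in $A_X$. By Clifford theory, the constituents of a simple graded representation are twists of one another. Such an object is either irreducible or isomorphic to a nontrivial shift of itself. Twisting does not change $\dim\mathrm{Wh}_\alpha$. Therefore:

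(1) if $V$ is graded and $\dim\mathrm{Wh}_\alpha(V)=1$, the constituent of $V$ not killed by $\mathrm{Wh}_\alpha$ occurs as a graded subquotient.

Let $\mathcal R_C(n,X)$ be the Grothendieck group of $X$-graded representations of $G_n$, taken integral if $C=K$. The shifts make it an $R(X)$-module. For $X_1\subset X$ there are maps
$$\mathrm{res}:\mathcal R_C(n,X)\to\mathcal R_C(n,X_1),\qquad \mathrm{ind}:\mathcal R_C(n,X_1)\to\mathcal R_C(n,X).$$
The first coarsens the grading. The second is given by $(\mathrm{ind}\,V)_a=V_{\bar a}$, where $\bar a$ is the image of $a$ in $A_{X_1}$. On the kernels of $\det$, it is restriction to the smaller group.

A product $V\times V'$ of graded representations is graded: a function $\varphi$ has degree $a$ if $\varphi(g)$ has degree $a\det g$ for all $g$. This product is $R(X)$-bilinear. All these operations commute with $r$. For $f\in R(X_1)$, the definitions give
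$$(2)\qquad \mathrm{ind}(f\cdot\mathrm{res}\,x)=\mathrm{Ind}_{X_1}^X(f)\cdot x,\qquad \mathrm{ind}(x_1)\times x=\mathrm{ind}(x_1\times\mathrm{res}\,x).$$

Let $\pi$ be irreducible. Its restriction to the kernel of $\det$ in $A_{\mathcal X}$ is semisimple, and all components have the same multiplicity. This multiplicity is $1$, because $\mathrm{Wh}_{\lambda(\pi)}(\pi)$ is a line. The components therefore form a principal homogeneous space under $A_{X(\pi)}$, for a certain subgroup $X(\pi)\subset\mathcal X$.

The representation $\pi$ has an $X$-grading if and only if $X\subset X(\pi)$, and this grading is unique up to shift. We write $[\pi]$ for the grading which puts $\mathrm{Wh}_{\lambda(\pi)}(\pi)$ in degree $1$. Clifford theory also gives:

(3) every element of $\mathcal R_C(n,X)$ is uniquely of the form $\sum_\pi\mathrm{ind}(f_\pi[\pi])$, where $f_\pi\in R(X\cap X(\pi))$ and $\pi$ runs over representatives modulo twisting by $X$.

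Over $K$, the group $X(\pi)$ is the stabilizer of $\pi$ under twisting. Over $k$, twisting does not detect its $\ell$-part, which we study in 1.7. From (1) and 1.1(3) we obtain:

(4) if $\underline\phi$ is integral and every $\phi_j$ is $X$-stable, then $r[Z(\underline\phi)]$ is a shift of $[Z(r(\underline\phi))]$ plus lower terms in $\mathcal R_k(n,X)$.

### 1.3 The group $G$ and the groups $Q(X)$

For a finite extension $E$ of $F$, let $\mu(E)$ be its group of roots of unity of $\ell$-power order. Put $\Delta=\mu(F)\cap\mu_m(F)$, regarded as a central subgroup of every $G_n$. Let $Q(X)$ be the quotient of $\mathcal R_k(N,X)$ by the reductions of the integral graded representations on which $\Delta$ acts trivially. Since $d\mid N$, the maps $\mathrm{res}$ and $\mathrm{ind}$ pass to these quotients.

Put $H=\{g\in G_N:\det g\in F^{\times d}\}$. Its representations are identified with the $\mathcal X$-graded representations of $G_N$. By Hilbert's Theorem 90,
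$$G=\{(g,t)\in G_N\times F^\times:\det g=t^d\}\,/\,\{(z,z^m):z\in F^\times\}.$$
An irreducible representation of $G$ has a character on the central subgroup $\{1\}\times\mu_d(F)$. Extend it to a character $\xi$ of $F^\times$ of finite order. The representation then has the form $\sigma\otimes\xi:(g,t)\mapsto\sigma(g)\xi(t)$. Here $\sigma$ is an irreducible representation of $H$ with central character $\xi^{-m}$.

**Lemma.** *Let $\sigma\otimes\xi$ be an irreducible $k$-representation of $G$. Its order in the cokernel of $r$ equals the order of $\sigma$ in $Q(\mathcal X)$.*

Proof. Suppose that $b(\sigma\otimes\xi)=\sum b_i\,r(\sigma_i\otimes\xi_i)$. We may keep only the terms for which $r(\xi_i)=\xi$ on $\mu_d(F)$. For these, $r(\xi_i)=\xi\,r(\eta_i)^d$ with $\eta_i$ of finite order. Replacing $(\sigma_i,\xi_i)$ by $(\sigma_i\eta_i,\xi_i\eta_i^{-d})$, we may assume $r(\xi_i)=\xi$. Then $b\sigma=\sum b_i\,r(\sigma_i)$, and $\Delta$ acts trivially on each $\sigma_i$.

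Conversely, suppose given such a relation on $H$. Keep only the $\sigma_i$ whose central character $\omega_i$ reduces to $\xi^{-m}$. Let $\xi_0$ be the Teichmüller lift of $\xi$. The character $\omega_i\xi_0^m$ takes its values in the group of principal units of $K$. This group is divisible and has only $\ell$-power torsion. The character is trivial on $\Delta$, hence on $\mu_m(F)$. It is therefore the $m$-th power of a character with values in the principal units. Thus $\omega_i=\xi_i^{-m}$ for a lift $\xi_i$ of $\xi$, and $b(\sigma\otimes\xi)=\sum b_i\,r(\sigma_i\otimes\xi_i)$. $\square$

### 1.4 The polynomials $W_\chi$

For an $X$-graded representation $V$ of $G_n$ and $\chi\in X$, put
$$W_\chi(V)=\sum_\alpha\sum_{a\in A_X}\chi(a)\dim\mathrm{Wh}_\alpha(V_a)\,x^\alpha\ \in K[x_1,\dots,x_N].$$
We have $W_\chi(fx)=f(\chi)W_\chi(x)$, and $\mathrm{res}$ does not change $W_\chi$. For $X_1\subset X$,

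(1) $W_\chi(\mathrm{ind}\,x)$ equals $[X:X_1]\,W_\chi(x)$ if $\chi\in X_1$, and is zero otherwise.

Let $e_j$ be the $j$-th elementary symmetric polynomial. For a polynomial $g$, put $g[n]=g(x_1^n,\dots,x_N^n)$.

**Lemma.** *Let $V$ and $V'$ be $X$-graded $K$-representations, and let $\chi\in X$.*

*(i) If $V$ is integral, then $W_\chi(r(V))=W_\chi(V)$.*

*(ii) We have $W_\chi(V\times V')=W_\chi(V)W_\chi(V')$.*

*(iii) If $x^\alpha$ occurs in $W_\chi(V)$, then $J_\alpha(V)$ has a generic constituent fixed by $\chi$.*

*(iv) Let $\phi$ be a multiplicity free $X$-stable $K$-parameter whose constituents are permuted transitively by the powers of $\chi$. Then $S_j(\phi)$ is irreducible and $W_\chi([S_j(\phi)])=e_j[\dim\phi]$.*

Proof. The functor $\mathrm{Wh}_\alpha$ is exact over $\overline{\mathbb Z}_\ell$ and commutes with extension of scalars. It sends a lattice of $V_a$ to a torsion free module. Hence $\dim\mathrm{Wh}_\alpha(r(V_a))\le\dim\mathrm{Wh}_\alpha(V_a)$. The sums over $a$ are equal by 1.1(3). This proves (i).

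By the geometric lemma ([BZ], Theorem 5.2), the space $\mathrm{Wh}_\alpha(V\times V')$ is filtered by the spaces $\mathrm{Wh}_\beta(V)\otimes\mathrm{Wh}_\gamma(V')$ with $\beta+\gamma=\alpha$. The filtration is defined by conditions on supports, so it is graded. Each quotient is identified by integrating over a unipotent group, after translating by a matrix which permutes blocks of sizes $\beta_i,\gamma_i$. This identification shifts degrees by the determinant of that matrix, which is $\pm1$.

If $\chi(-1)=1$, we obtain (ii). Otherwise $\chi$ has even order. A scalar $z$ in the $i$-th block acts on $\mathrm{Wh}_\beta(V)$ and shifts degrees by $z^{\beta_i}$. So $x^\beta$ can occur in $W_\chi(V)$ only if $\chi^{\beta_i}=1$ for all $i$, and likewise for $\gamma$. All blocks in a nonzero term then have even size, and the determinant is $1$. This proves (ii).

For (iii), we may assume that $\chi$ generates $X$. A simple graded subquotient of $J_\alpha(V)$ which is isomorphic to a nontrivial shift of itself contributes zero. The other simple graded subquotients are irreducible, and they are fixed by $\chi$ because they are graded.

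In (iv), the segments are unlinked, which gives irreducibility. Suppose that $x^\alpha$ occurs. By 1.1(1) and the filtration above, $\alpha_i\le\dim\phi$ for all $i$. By (iii), each nonzero $\alpha_i$ is the dimension of a $\chi$-stable sum of twists of constituents of $\phi$. Hence it equals $\dim\phi$. For such an $\alpha$, the space $\mathrm{Wh}_\alpha$ is the line used to normalize the grading. $\square$

### 1.5 Irreducible parameters modulo $\ell$

Let $\Gamma$ be the absolute Galois group of $F$, let $P$ be its maximal pro-$\ell$ quotient, and let $\Gamma'$ be the kernel of $\Gamma\to P$. By an *$\ell$-extension* we mean a finite extension $E/F$ fixed by $\Gamma'$. It corresponds to open subgroups $\Gamma_E\subset\Gamma$ and $P_E\subset P$. The characters of finite order of $P_E$ are the characters of $E^\times$ of $\ell$-power order. They form a group of rank at most $2$. If $\ell\mid q-1$, the structure of the tame Galois group shows that $\Gamma'$ has order prime to $\ell$.

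Let $\rho$ be an irreducible $k$-parameter. It has finite image, so we regard it as a representation of $\Gamma$. Choose a constituent $\theta$ of $\rho|_{\Gamma'}$, and let $\Gamma_E$ be its stabilizer. We call $E$ the field of $\rho$.

By Green's theorem ([N], Theorem 8.11), $\theta$ has a unique extension $\hat\theta$ to $\Gamma_E$, and $\rho=\mathrm{Ind}_E^F\hat\theta$ is the only irreducible parameter containing $\theta$. It contains $\theta$ once.

We choose a lift $\tau$ of $\hat\theta$ as follows. If $\ell\mid q-1$, we take the unique extension of the lift of $\theta$ whose determinant has order prime to $\ell$ ([I1], Corollary 8.16). Otherwise $\ell$ is odd. The finite quotients of $\Gamma_E$ are solvable, so $\hat\theta$ has a unique lift with $\ell$-rational character, cf. [I2]. We take this lift.

Let $\chi$ have order prime to $\ell$ and fix $\rho$. Then $\theta\chi$ is conjugate to $\theta$ under $P$. Iterating this relation a large power of $\ell$ times gives $\theta\chi\simeq\theta$. By uniqueness, $\chi$ fixes $\hat\theta$ and $\tau$.

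Now fix a group $X'$ of order prime to $\ell$. Let $\varrho$ be the sum of the distinct twists of $\rho$ by $X'$, and write $\dim\varrho=s[E:F]$. For a $K$-representation $\psi$ of $P_E$ with finite image, put
$$\varrho(\psi)=\bigoplus_{\chi\in X'/\mathrm{Stab}(\rho)}\chi\otimes\mathrm{Ind}_E^F(\tau\otimes\psi).$$
Write $\chi_E$ for the restriction of $\chi$ to $W_E$. The following properties hold.

(1) The parameter $\varrho(\psi)$ reduces to $(\dim\psi)\varrho$. It is stable under $X'$, and under every $\chi$ such that $\psi\chi_E\simeq\psi$.

(2) Suppose $\ell\mid q-1$. Then $s$ is prime to $\ell$, and $\det\varrho(\psi)=(\det\mathrm{Ind}_E^F\psi)^s$ on $\Delta$. If $\psi$ is irreducible, the summands above are irreducible and distinct.

In (2), irreducibility follows from Clifford theory. The determinant follows from the usual formula
$$\det\mathrm{Ind}_E^FV=(\det\mathrm{Ind}_E^F1)^{\dim V}\cdot(\det V)|_{F^\times}.$$

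### 1.6 Representations of $P_E$

Let $Y\subset\mathcal X$ be an $\ell$-group and let $E$ be an $\ell$-extension. Write $Y_E$ for the image of $Y$ under $\chi\mapsto\chi_E$, and
$$Y_E\simeq\mathbb Z/n_E\times\mathbb Z/n_E^*,\qquad n_E^*\mid n_E.$$
Put $y=n_F$ and $y^*=n_F^*$. Then $y\mid d$ and $y^*\mid\gcd(d,q-1)$. Let us show that

(1) $y$ divides $n_E[E:F]$; if $Y_E$ is not cyclic, then $n_E[E:F]/y=y^*/n_E^*$.

For $\chi\in Y$, the character $\chi^{n_E}$ is trivial on $P_E$. This gives the first assertion.

For the second, let $E_0\subset E$ be the abelian extension of $F$ cut out by the kernel of $Y\to Y_E$. Then $Y_{E_0}\to Y_E$ is an isomorphism. If $Y_E$ is not cyclic, $Y_{E_0}$ contains all characters of order $\ell$ of $P_{E_0}$. A proper open subgroup of this pro-$\ell$ group is killed by one of them. Hence $E=E_0$ and $[E:F]=|Y|/|Y_E|$. This proves (1).

Let $n$ be a power of $\ell$. We call a character of $\Delta$ *$n$-admissible* if it is faithful or if $n=1$. Let $q_E$ be the residual cardinality of $E$.

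**Lemma.** *(i) Suppose $Y_E$ is cyclic. For every character $\omega$ of $\Delta$, there is a $Y_E$-stable representation $\psi$ of $P_E$ of dimension $n_E$ such that $\det\mathrm{Ind}_E^F\psi=\omega$ on $\Delta$.*

*(ii) Suppose $\ell\mid q-1$. There is an irreducible representation $\psi$ of $P_E$ of dimension $n$ which is fixed by all characters of order dividing $n$. Unless $n=2$ and $q_E\equiv3\bmod4$, we may require $\det\mathrm{Ind}_E^F\psi$ to be any prescribed $n$-admissible character on $\Delta$.*

Proof. In both cases we take $\psi=\mathrm{Ind}_L^E\xi$, with $\xi$ of $\ell$-power order. The restriction of $\xi$ to $\Delta$ can be chosen freely. For (i), take for $L$ the extension cut out by $Y_E$, and use the determinant formula. The case $n=1$ of (ii) is the same, with $L=E$.

Let $n>1$. Take $L/E$ unramified of degree $n$, and take $\xi$ trivial on a uniformizer $\varpi$ of $E$. The conjugates of $\xi$ are the $\xi^{q_E^i}$. The determinant of $\mathrm{Ind}_E^F\psi$ equals $\xi$ on $\Delta$. If $\eta$ is a character of $E^\times$ with $\eta^n=1$, then $\eta_L$ is trivial on $\varpi$ and has order dividing $\gcd(n,|\mu(E)|)$.

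Outside the excluded case, take $\xi$ faithful on $\mu(L)$, with the prescribed restriction to $\Delta$.

If $|\mu(E)|>2$, then $|\mu(L)|=n|\mu(E)|$. The conjugates of $\xi$ are then its $n$ products with the characters of $\mu(L)$ of order dividing $n$.

If $|\mu(E)|=2$ and $n\ge4$, there are again $n$ distinct conjugates, and the one with $i=n/2$ is the product of $\xi$ with the quadratic character of $\mu(L)$.

In the excluded case, take $\xi$ of order $4$ on $\mu(L)$. Its conjugate is $\xi\cdot\xi^2$.

In all cases $\psi$ is irreducible, and $\xi\eta_L$ is conjugate to $\xi$. $\square$

### 1.7 The gradings of an irreducible representation modulo $\ell$

**Proposition.** *Let $\pi=Z(\underline\phi)$ be an irreducible $k$-representation, and let $X'\times Y\subset X(\pi)$. Then every $\phi_j$ is $X'$-stable. If $\rho$ is an irreducible $k$-parameter with field $E$, its multiplicity in $\phi_j$ is divisible by $n_E$.*

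Proof. The representation $\pi$ is fixed by $X'$, which gives the first assertion.

Let $\Lambda$ be the ring of Witt vectors of $k$, with $\sqrt q$ adjoined. Helm and Moss [HM] identify the centre of each block of smooth $\Lambda[G_n]$-modules with the ring of invariant functions on the corresponding scheme of representations of $W_F$. This identification is compatible with the Langlands correspondence. Coefficients of characteristic polynomials are invariant functions. We thus have:

(1) for $t\in\Lambda[W_F]$ and $i\ge0$, there is an element $z_{t,i}$ of the centre which acts on every irreducible representation with parameter $\phi$, over $k$ or in characteristic zero, by the coefficient of $x^i$ in $\det(1+x\phi(t))$.

Suppose that all elements in the support of $t$ have the same image $a\in A_Y$. Let $U$ be an open pro-$p$ subgroup of $G_n$, and let $z_U$ be the image of $z_{t,i}$ in the Hecke algebra of level $U$. For $\chi\in Y$, the functions $(\chi\circ\det)z_U$ and $\chi(a)^iz_U$ act in the same way on all irreducible representations in characteristic zero. They are therefore equal. So $z_U$ is supported on the elements whose determinant is $a^i$ in $A_Y$. It follows that

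(2) if $z_{t,i}$ acts by a nonzero scalar on a nonzero $Y$-graded smooth $k[G_n]$-module, then $a^i=1$.

Let $\sigma=\sigma_1\otimes\sigma_2\otimes\cdots$ be the generic constituent of $J_{\lambda(\pi)}(\pi)$. It is $Y$-graded by 1.2(1). Fix one factor, with parameter $\phi$, and suppose that $\rho$ has multiplicity $M>0$ in $\phi$. Let $\gamma\in W_E$, with image $a\in A_Y$.

We work in a finite quotient of $\Gamma$ through which $\phi$ and $Y$ factor. There is $t_0\in k[\Gamma']$ which acts on $\theta$ as $\hat\theta(\gamma)^{-1}$ times a projector of rank one, and acts as zero on the other irreducible constituents of $\phi|_{\Gamma'}$. Then $\phi(\gamma t_0)$ is a projector of rank $M$. Lift $\gamma t_0$ to an element $t\in\Lambda[W_F]$ supported above $a$. We have
$$\det(1+x\phi(t))=(1+x)^M.$$
If $i$ is the $\ell$-part of $M$, the coefficient of $x^i$ is nonzero in $k$. Apply (2) to $\sigma$, restricted to the chosen factor of the Levi subgroup. We obtain $a^M=1$. This holds for all $\gamma\in W_E$, so $n_E\mid M$.

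Twisting by $\nu$ does not change the field of $\rho$. By 1.1(2), $n_E$ therefore divides the multiplicity of $\rho$ in $\bigoplus_{j\ge i}\phi_j$ for every $i$. Taking differences completes the proof. $\square$

## 2. The cokernel

### 2.1 A case of vanishing

**Proposition.** *Suppose that $\Delta=1$, or that $X$ has no subgroup isomorphic to $(\mathbb Z/\ell^2)^2$. Then $Q(X)=0$.*

Proof. Let $\pi=Z(\underline\phi)$ be an irreducible $k$-representation of $G_N$. In this proof, write $X\cap X(\pi)=X'\times Y$. Let us show that

(1) there is a character $\omega$ of $\Delta$ such that, for every $\ell$-extension $E$, some $Y_E$-stable representation $\psi_E$ of dimension $n_E$ satisfies $\det\mathrm{Ind}_E^F\psi_E=\omega^{n_E[E:F]/y}$ on $\Delta$.

By Lemma 1.6(i), the fields with $Y_E$ cyclic impose no condition on $\omega$. Consider the other fields, which exist only if $\ell\mid q-1$. If $\Delta=1$, Lemma 1.6(ii) suffices. Otherwise $y^*=n_E^*=\ell$, so $n_E[E:F]=y$ by 1.6(1).

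If $y=\ell$, the only such field is $F$. We choose $\psi_F$ by Lemma 1.6(ii) and let $\omega$ be its determinant.

If $y>\ell$, we take $\omega$ faithful. We must check that the excluded case of Lemma 1.6(ii) does not occur. Suppose $\ell=2$ and $q_E\equiv3\bmod4$. Then $E/F$ is totally ramified and $|\mu(F)|=2$. If $E\ne F$, all elements of $Y_E$ would be unramified and $Y_E$ would be cyclic. So $E=F$ and $n_E=y>2$. This proves (1).

By Proposition 1.7, each $\phi_j$ is a sum of parameters of the form $n_E\varrho$. Replace each of these by $\varrho(\psi_E)$. We obtain a family $\underline{\tilde\phi}$ of lifts stable under $X'\times Y$. By 1.5(2), the group $\Delta$ acts on $Z(\underline{\tilde\phi})$ by $\omega^{N/y}$. This character is trivial, since $m$ divides $N/y$. The proposition now follows from 1.2(3) and 1.2(4), by induction on $\lambda(\pi)$. $\square$

If $u=1$, the proposition applies to $\mathcal X$. With Lemma 1.3, this proves the theorem in that case. **From now on we assume $u>1$.** In particular $\ell^2\mid q-1$, and $\nu=1$ over $k$.

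If $Y$ is not cyclic, we have in $R(Y)$ the identity
$$(2)\qquad \ell=\sum_{[Y:T]=\ell}\mathrm{Ind}_T^Y1-\mathrm{Ind}_{Y^\ell}^Y1.$$
By 1.2(2), the group $\ell Q(X'\times Y)$ lies in the sum of the images of the $Q(X'\times T)$ with $T\subsetneq Y$. The proposition and an induction on $|Y|$ give:

(3) every $Q(X)$ is killed by a power of $\ell$; it is killed by $\ell$ unless $Y$ is noncyclic and $y\ge\ell^3$.

### 2.2 The lower bound

**Proposition.** *Every integer which kills the cokernel of $r$ is divisible by $u$.*

Proof. Let $Y\simeq(\mathbb Z/u^2)^2$ be the group of characters of order dividing $u^2$. Let $\chi_0\in Y$ be unramified of order $u^2$. Let $E/F$ be the abelian extension with norm group $F^{\times u}$. Its ramification index and residual degree are both $u$. The group $Y_E$ consists of all characters of $E^\times$ of order dividing $u$, and $\chi_{0,E}$ is unramified of order $u$.

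The principal units of $E$ modulo torsion form a free $\mathbb Z_p$-module on which $\mathrm{Gal}(E/F)$ acts faithfully. Choose a linear form on it with trivial stabilizer, and reduce it modulo a large power of $p$. This gives a character $\vartheta$ of $E^\times$ of $p$-power order which is trivial on roots of unity, and whose $u^2$ conjugates are distinct on wild inertia. The parameter $\rho=r(\mathrm{Ind}_E^F\vartheta)$ is irreducible.

Write $N=u^3+u^2h$. Then $h\ge0$ and $u\mid h$. Put
$$\phi_0=u\rho\oplus(u^2h)\cdot1 .$$
Lemma 1.6(ii) provides a representation $\psi'$ of $P_E$ of dimension $u$, and a representation $\psi''$ of $P$ of dimension $u^2$. Consider the $Y$-graded representation
$$V=[S_1(\mathrm{Ind}_E^F(\vartheta\otimes\psi'))]\times[S_h(\psi'')],$$
where the second factor is omitted if $h=0$. By Lemma 1.4,
$$(1)\qquad W_{\chi_0}(V)=e_1[u^3]\,e_h[u^2].$$
The constituents of $r(V)$ have parameter $\phi_0$. Their central character is trivial on $\mu_m(F)$, so it is an $m$-th power. By Lemma 1.3, it suffices to prove that the order of $r(\mathrm{ind}\,V)$ in $Q(\mathcal X)$ is divisible by $u$.

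Let $\mathcal O$ be the ring generated by the values of the elements of $\mathcal X$. Let $\pi$ be an irreducible integral $K$-representation whose parameter $\phi$ reduces to $\phi_0$, and on which $\Delta$ acts trivially. We will prove:

(2) $X(\pi)\subset Y$;

(3) if $\chi_0\in X(\pi)$, then $[Y:X(\pi)]\,W_{\chi_0}([\pi])=e_1[u^3]\,g[u^2]$, where the coefficient of $x_1\cdots x_h$ in $g$ belongs to $u\mathcal O$.

These assertions imply the proposition. Indeed, write $b\,r(\mathrm{ind}\,V)$ as an integral combination of reductions of irreducible representations of $H$ trivial on $\Delta$. Separating supercuspidal supports modulo twists by $\mathcal X$, we may keep only shifts of $\mathrm{ind}[\pi]$ with $\pi$ as above. Apply $W_{\chi_0}$, using 1.4(1) and Lemma 1.4(i). Divide by $[\mathcal X:Y]\,e_1[u^3]$ and take the coefficient of $(x_1\cdots x_h)^{u^2}$. By (1) and (3), we get $b\in u\mathcal O$, hence $u\mid b$.

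Let us prove (2). The restriction of $\phi$ to wild inertia is determined by $\phi_0$. Hence
$$\phi=\phi'\oplus\phi'',\qquad\phi'=\mathrm{Ind}_E^F(\vartheta\otimes\psi).$$
Here $\phi''$ is tame, and $\psi$ is a tame parameter of $W_E$ of dimension $u$ whose reduction is a multiple of the trivial character.

Let $\chi\in X(\pi)$. Its reduction fixes $\rho$. Taking determinants shows that this reduction is trivial. So $\chi$ has $\ell$-power order, and $\psi\chi_E\simeq\psi$. Taking determinants again gives $\chi_E^u=1$, that is, $\chi\in Y$.

Let us prove (3). An irreducible constituent of $\psi$ has the form $\psi_1=\mathrm{Ind}_L^E\xi$. Here $L/E$ is unramified of degree $n$, a power of $\ell$, and $\xi|_{\mu(L)}$ has $n$ distinct conjugates. Exactly $n$ unramified characters fix $\psi_1$. Since $\psi$ is fixed by $\chi_{0,E}$ and has dimension $u$, it is the sum of the $u/n$ distinct twists of $\psi_1$ by powers of $\chi_{0,E}$. In particular $\phi'$ is a single orbit under $\chi_0$.

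For $\chi\in X(\pi)$, the representation $\psi_1\chi_E$ is an unramified twist of $\psi_1$. So $\chi_E^n$ is unramified. The restrictions of the elements of $Y_E$ to the units form a cyclic group of order $u$. Thus

(4) $u/n$ divides $[Y:X(\pi)]$.

If $n>1$, then $\xi$ is faithful on $\mu(L)$. Otherwise it would be fixed by the subgroup of order $\ell$ of $\mathrm{Gal}(L/E)$. On $\mu_u(F)\subset\Delta$ we have $\det\phi'=\xi^{u/n}$ and $\det\phi=1$. Thus

(5) if $n>1$, the restriction of $\det\phi''$ to $\mu_u(F)$ has order $n$.

Consider a $\chi_0$-stable family $\underline\phi$ such that $Z(\underline\phi)$ has parameter $\phi$. The segments coming from $\phi'$ have length $1$, because its constituents differ by twists of finite order. Group the other segments into orbits under $\chi_0$. Then $I(\underline\phi)$ has the same constituents as a product
$$[S_1(\phi')]\times[S_{j_1}(\varphi_1)]\times\dots\times[S_{j_t}(\varphi_t)],$$
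graded for the group generated by $\chi_0$, where each $\varphi_i$ is one orbit. Taking determinants shows that $\dim\varphi_i=u^2a_i$ for an integer $a_i$. We have $\sum j_ia_i=h$. By Lemma 1.4, the polynomial of this product is
$$e_1[u^3]\,g_0[u^2],\qquad g_0=\prod_ie_{j_i}[a_i].$$

By 1.1(2) and 1.2(1), the product is a shift of $[Z(\underline\phi)]$ plus lower terms. The lower terms which are not killed by $W_{\chi_0}$ are irreducible, are fixed by $\chi_0$, and have parameter $\phi$. By induction on $\lambda$, the polynomial $W_{\chi_0}([\pi])$ is an $\mathcal O$-linear combination of polynomials of the above form.

The coefficient of $x_1\cdots x_h$ in $g_0$ is zero unless all $a_i$ equal $1$. In that case it is $h!/\prod j_i!$. Suppose $n>1$, so that $h>0$ by (5). Put $j=\gcd(j_1,\dots,j_t)$. The product of the multinomial coefficient with each $j_i$ is divisible by $h$, so the coefficient is divisible by $h/j$. On $\mu_u(F)$, the character $\det\phi''$ is a $j$-th power. By (5), the $\ell$-part of $j$ divides $u/n$. Since $u\mid h$, the coefficient is divisible by $n$.

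This divisibility is trivial when $n=1$. Together with (4), it proves (3). $\square$

**Remark.** If $m=u$ and $d=u^2$, then $h=0$ and $Y=\mathcal X$. The element used in the proof then gives a single irreducible cuspidal $k$-representation of $G$.

### 2.3 The case of a single orbit

By 2.1(3), localizing at $\ell$ does not change the groups $Q(X)$. From now on, all Grothendieck groups and character rings are tensored with $\mathbb Z_{(\ell)}$.

Fix a subgroup $X'\times Y\subset\mathcal X$ with $X'$ cyclic, and a generator $\chi'$ of $X'$. The characteristic function $\epsilon$ of the set of generators of $X'$ is an idempotent of $R(X')$. Fix $\rho$, $E$ and $\varrho$ as in 1.5, and put $D=\dim\varrho$. Fix a positive multiple $M$ of $n_E$ with $MD\le N$.

For $T\subset Y$, consider the submodule of $\mathcal R_k(MD,X'\times T)$ spanned by the graded representations whose constituents have parameter $M\varrho$. Let $\mathcal M(T)$ be its image under $\epsilon$.

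For a character $c$ of $\Delta$, let $\mathcal L_c(T)\subset\mathcal M(T)$ consist of the elements which are combinations of reductions of graded representations on which $\Delta$ acts by $c$. These submodules are stable under multiplication by $R(X'\times T)$ and under $\mathrm{res}$. They are also stable under $\mathrm{ind}$, because $y\mid MD$ by 1.6(1). Let us show that

(1) if $x\in\mathcal M(T)$ is nonzero and $\lambda$ is the largest invariant occurring in its expansion 1.2(3), then the monomial of exponent $\lambda$ occurs in $W_{\chi'\chi}(x)$ for some $\chi\in T$.

The idempotent $\epsilon$ kills the terms for which $X'\not\subset X(\pi)$. For the other terms, every $\phi_j$ is a multiple of $\varrho$, so $\pi$ is determined by $\lambda(\pi)$. The coefficient in question is therefore $(\mathrm{Ind}f_\pi)(\chi'\chi)$ for a single $\pi$. If it vanishes for all $\chi$, Galois conjugation gives the same vanishing for every generator of $X'$. Then $f_\pi=\epsilon f_\pi=0$. This proves (1).

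In particular, the polynomials $W_{\chi'\chi}(x)$ for $\chi\in T$ determine $x$.

For $n\mid n_E$, put $Y_n=\{\chi\in Y:\chi_E^n=1\}$. Let $\omega$ be $n$-admissible. By Lemma 1.6(ii) and 1.5(2), we can choose a parameter $\varrho_{n,\omega}=\varrho(\psi)$, with $\psi$ irreducible of dimension $n$, whose determinant on $\Delta$ is $\omega$. Each of its constituents is fixed by $Y_n$. Lemma 1.4(iv) gives
$$W_{\chi'\chi}([S_j(\varrho_{n,\omega})])=e_j[nD]\qquad(\chi\in Y_n).$$

Let $g$ be a homogeneous symmetric polynomial of degree $M/n$ with integer coefficients. Write it as a polynomial in the $e_j$. Replace $e_j$ by $[S_j(\varrho_{n,\omega})]$, reduce, and multiply by $\epsilon$. We obtain an element $\langle g,n\rangle\in\mathcal M(Y_n)$ with
$$W_{\chi'\chi}(\langle g,n\rangle)=g[nD]\qquad(\chi\in Y_n).$$
By (1), it does not depend on the choices made. If $g$ is given as a product, we may use a different character $\omega$ for each factor. Hence:

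(2) if $g=\prod g_i$, with $g_i$ homogeneous, symmetric and with integer coefficients, and if the $\omega_i$ are $n$-admissible, then $\langle g,n\rangle\in\mathcal L_c(Y_n)$ for $c=\prod\omega_i^{\deg g_i}$.

Write $g[\ell]=g^\ell+\ell g^\flat$. The polynomial $g^\flat$ is symmetric with integer coefficients. For $n>1$, assertion (1) gives in $\mathcal M(Y_{n/\ell})$ the identity
$$(3)\qquad \mathrm{res}\langle g,n\rangle=\langle g^\ell,n/\ell\rangle+\ell\,\langle g^\flat,n/\ell\rangle .$$

For the next two statements, fix a divisor $n'$ of $n_E$ satisfying

(4) $E\ne F$ or $n'\ge\ell^2$.

Fix also an $n'$-admissible character $\omega$, and put $c=\omega^{M/n'}$.

**Lemma.** *Suppose $n'\mid n\mid n_E$. Let $T\subset Y_n$ be such that $T/(T\cap Y_{n'})$ is cyclic. Then the restriction of $\langle g,n\rangle$ to $T$ belongs to $\mathcal L_c(T)$.*

Proof. We prove that $\mathcal L_c(T)$ contains every $x\in\mathcal M(T)$ whose polynomials $W_{\chi'\chi}(x)$ involve only exponents divisible by $n'D$. We argue by induction on the leading term $\mathrm{ind}(f_\pi[\pi])$ of $x$.

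Write $\pi=Z(\underline\phi)$ with $\phi_j=M_j\varrho$. By (1), $n'$ divides all the $M_j$. Put $T_1=T\cap X(\pi)$. Let $o$ be the order of the cyclic group $T_1/(T_1\cap Y_{n'})$, and let $\eta\in T_1$ generate it. If $o>1$, then $\eta_E$ has order $n'o$. By Proposition 1.7, $n'o$ therefore divides all the $M_j$.

By (4), the number $a=n'D(o-1)/2$ is an integer, and it is divisible by $\ell$ if $n'>1$. So $\omega'=\omega\,\eta^{-a}|_\Delta$ is $n'$-admissible. The parameter
$$\varphi=\bigoplus_{i=0}^{o-1}\varrho_{n',\omega'}\,\eta^i$$
is stable under $X'\times T_1$ and reduces to $n'o\varrho$. Its determinant on $\Delta$ is $\omega^o$.

Let $\tilde\pi$ be the irreducible representation attached to the family $\big((M_j/n'o)\varphi\big)_j$. The group $\Delta$ acts on it by $c$. By 1.2(4), for a suitable $f=\epsilon f$, the difference $x-r(\mathrm{ind}(f[\tilde\pi]))$ has only lower terms.

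It remains to check the condition on exponents for this difference. Every constituent of the parameter of $\tilde\pi$ reduces to $n'$ times a constituent of $\varrho$. So every subparameter stable under $\chi'\chi$ reduces to a multiple of $n'\varrho$. By Lemma 1.4(iii), all exponents in $W_{\chi'\chi}([\tilde\pi])$ are divisible by $n'D$. The induction hypothesis applies. $\square$

### 2.4 Changing the central character

We keep the notation of 2.3, including $n'$, $\omega$ and $c$.

**Proposition.** *Suppose that $Y$ is not cyclic, and put $b=\max(\ell,n_E^*/n')$. For every $g$ as above, of degree $M/n_E$, we have*
$$b\,\langle g,n_E\rangle\in\sum_{T\subsetneq Y}\mathrm{ind}\,\mathcal L_c(T).$$

Proof. Let $n'\mid n\mid n_E$. The group $Y_n/Y_{n'}$ has exponent $n/n'$. Its cyclic subgroups of maximal order have index
$$b_n=[Y_n:Y_{n'}]\,n'/n.$$
We prove by induction on $n$ that

(1) if $f$ is an integral combination of characters of $Y_n/Y_{n'}$ with values in $b_n\mathbb Z$, then $f\cdot\langle g,n\rangle\in\mathcal L_c(Y_n)$ for every $g$ of degree $M/n$.

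For $n=n'$, this is 2.3(2). Let $n>n'$. Let $T$ run over the inverse images in $Y_n$ of the cyclic subgroups of maximal order. Since $f$ has rational values, it takes a constant value $b_nf_T$ on the generators of $T/Y_{n'}$, with $f_T\in\mathbb Z$. The difference $f-\sum f_T\mathrm{Ind}_T^{Y_n}1$ vanishes outside $Y_{n/\ell}$.

A virtual character of an abelian group which vanishes outside a subgroup is induced from that subgroup. Indeed, its coefficients are constant on the fibres of restriction of characters. Thus
$$(2)\qquad f=\sum_Tf_T\,\mathrm{Ind}_T^{Y_n}1+\mathrm{Ind}_{Y_{n/\ell}}^{Y_n}f'.$$
The values of $[Y_n:Y_{n/\ell}]\,f'$ lie in $b_n\mathbb Z$. So the values of $\ell f'$ lie in $b_{n/\ell}\mathbb Z$.

Multiply (2) by $\langle g,n\rangle$ and use 1.2(2). By Lemma 2.3, the term indexed by $T$ belongs to $\mathrm{ind}\,\mathcal L_c(T)$. By 2.3(3), the last term is induced from
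$$f'\cdot\langle g^\ell,n/\ell\rangle+\ell f'\cdot\langle g^\flat,n/\ell\rangle.$$
The second summand belongs to $\mathcal L_c(Y_{n/\ell})$ by the induction hypothesis.

For the first summand, choose a faithful character $\omega_0$ of $\Delta$ and put
$$\omega_1=\dots=\omega_{\ell-1}=\omega_0,\qquad\omega_\ell=\omega^{n/n'}\omega_0^{1-\ell}.$$
These characters are faithful, because $\ell\mid n/n'$. They satisfy $\prod\omega_i^{M/n}=c$. By 2.3(2), the first summand also belongs to $\mathcal L_c(Y_{n/\ell})$. This proves (1).

For $n=n_E$, we have $Y_n=Y$ and $b_n=\max(1,n_E^*/n')$. If $b_n>1$, then $b=b_n$. We take $f=b$ in (2), where all the subgroups are proper. If $b_n=1$, then $\langle g,n_E\rangle\in\mathcal L_c(Y)$ and $b=\ell$. We conclude by 2.1(2). $\square$

### 2.5 The upper bound

**Proposition.** *We have $uQ(\mathcal X)=0$.*

Proof. We first choose generators. In the character ring of an abelian group of order prime to $\ell$, the unit is a $\mathbb Z_{(\ell)}$-linear combination of the characters induced from the idempotents $\epsilon$ of its cyclic subgroups. By 1.2(2) and 1.2(3), the $R(\mathcal X)$-module $\mathcal R_k(N,\mathcal X)$ is therefore generated by the elements $\mathrm{ind}(\epsilon[\pi])$. Here $\pi=Z(\underline\phi)$ is graded for a subgroup $X'\times Y\subset X(\pi)$ with $X'$ cyclic.

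Let $\varrho_1,\dots,\varrho_z$ be the $X'$-orbits occurring in the parameter of $\pi$, with fields $E_i$. Write $n_i=n_{E_i}$. By Proposition 1.7, we have $\phi_j=\bigoplus_ia_{ij}n_i\varrho_i$ with integers $a_{ij}$. Put
$$g_i=\prod_je_j^{a_{ij}},\qquad h_i=\deg g_i,\qquad V_i=\langle g_i,n_i\rangle,$$
where $V_i$ is formed with the orbit $\varrho_i$. By 1.1(3) and 1.2(1), the product $V=V_1\times\dots\times V_z$ is a shift of $\epsilon[\pi]$ plus lower terms. By induction on $\lambda$, the elements $\mathrm{ind}\,V$ are also generators.

It thus suffices to prove that $uV=0$ in $Q(X'\times Y)$. By 2.1(3), we may assume that $Y$ is noncyclic and $y\ge\ell^3$.

Let $w=|\Delta|$, and let $\hat\Delta$ be the character group of $\Delta$. Number the orbits so that $\gcd(h_i,w)$ is nondecreasing. Put
$$v=\gcd(h_1,w),\qquad v'=\gcd(h_2,\dots,h_z,w),\qquad t=v'/v.$$
In particular $v'=w$ if $z=1$. We have
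$$N=\sum_ih_is_in_i[E_i:F],$$
where the integers $s_i$ of 1.5 are prime to $\ell$. The integer $N$ is divisible by $wy$. By 1.6(1), the terms with $i\ge2$ are divisible by $v'y$. So the first term is too. If $v<w$, then $v$ is the $\ell$-part of $h_1$. If $v=w$, then $t=1$. In both cases,
$$(1)\qquad t\ \text{ divides }\ n_1[E_1:F]/y.$$

Next we lift the factors other than the first. Let us show that

(2) there is a generator $c'$ of $\hat\Delta^{v'}$ such that, for every $T\subsetneq Y$, the restriction of $V_2\times\dots\times V_z$ to $X'\times T$ is a combination of reductions of graded representations on which $\Delta$ acts by $c'$.

If $z=1$, take $c'=1$. Otherwise fix a faithful character $\omega_0$. By 2.3(2), we lift $V_2$ with the character $\omega_0^{h_2}$, which generates $\hat\Delta^{v'}$.

For $i\ge3$, we lift the restriction of $V_i$ with the character $\omega_0^{\ell h_i}$. If $n_i=1$, this is allowed by 2.3(2). If $n_i>1$, we apply Lemma 2.3 with $n'=n_i/\ell$. Its hypotheses hold for two reasons. First, the proper subgroup $T$ has cyclic image in $Y/Y^\ell$, hence in $Y/Y_{n'}$. Second, if $E_i=F$, then $n'=y/\ell\ge\ell^2$, so 2.3(4) holds.

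The product of these characters generates $\hat\Delta^{v'}$. This proves (2).

For the first orbit, write $E=E_1$ and take $n'=\max(1,n_E/t)$. If $E=F$, then $t=1$ by (1), and $n'=y$. So 2.3(4) holds.

Let $\omega$ run over the $n'$-admissible characters. If $n'>1$, the characters $\omega^{h_1n_E/n'}=\omega^{h_1t}$ are all the generators of $\hat\Delta^{v'}$. If $n'=1$, then $n_E\mid t$, and the characters $\omega^{h_1n_E}$ form a subgroup containing $\hat\Delta^{v'}$. In both cases we can choose $\omega$ so that $c=\omega^{h_1n_E/n'}$ is the inverse of $c'$.

Proposition 2.4 expresses $bV_1$ as a sum of elements of $\mathrm{ind}\,\mathcal L_c(T)$ with $T\subsetneq Y$, where $b=\max(\ell,n_E^*/n')$. By (2) and the second formula of 1.2(2), we obtain $bV=0$ in $Q(X'\times Y)$.

It remains to see that $b\mid u$. This is clear if $b=\ell$. Otherwise $b=n_E^*/n'$, and $Y_E$ is not cyclic. Then $b\le n_E/n'\le t\le w$, so $b\mid m$. By (1) and 1.6(1), we have $t\le y^*/n_E^*$. Hence
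$$b^2\le n_E^*\,t\le y^*.$$
All these numbers are powers of $\ell$, and $y^*$ divides $\gcd(d,q-1)$. Thus $b^2$ divides $d$ and $q-1$, and $b\mid u$. $\square$

By Lemma 1.3, the integer $u$ kills the cokernel of $r$. With Proposition 2.2, this proves the theorem.

**Index of notation**

$A_X$ 1.2; $\Delta$ 1.3; $e_j$ 1.4; $\epsilon$ 2.3; $g[n]$ 1.4; $\langle g,n\rangle$ 2.3; $\Gamma'$ 1.5; $H$ 1.3; $I(\underline\phi)$ 1.1; $\mathrm{ind}$ 1.2; $J_\alpha$ 1.1; $\mathcal L_c(T)$ 2.3; $\lambda(\pi)$ 1.1; $\mathcal M(T)$ 2.3; $\mu(E)$ 1.3; $n_E$, $n_E^*$ 1.6; $P_E$ 1.5; $[\pi]$ 1.2; $Q(X)$ 1.3; $R(X)$, $\mathcal R_C(n,X)$ 1.2; $\mathrm{res}$ 1.2; $\varrho$, $\varrho(\psi)$ 1.5; $S_j(\phi)$ 1.1; $W_\chi$ 1.4; $\mathrm{Wh}_\alpha$ 1.1; $\mathcal X$, $X(\pi)$ 1.2; $y$, $y^*$, $Y_E$ 1.6; $Y_n$ 2.3; $Z(\underline\phi)$ 1.1.
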